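\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\Mata}{A}
\DeclareMathOperator{\Matf}{F}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\urk}{urk}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\calW{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{The structure of large maximal spaces of symmetric or alternating matrices with bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

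\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field, and let $S$ be maximal among the linear spaces of $n$ by $n$ alternating matrices over $\K$ with rank at most $r$. The known classification theorems apply when the dimension of $S$ is within $n$ of the greatest possible one. We prove that, for every $m$, if this dimension is within $mn$ of the greatest one then $S$ is the sum of a compression space and of a ``core'' with rank $O(m)$ and size $O(m^3)$. The constants depend neither on $n$, nor on $r$, nor on $\K$. The same holds for symmetric matrices in characteristic other than $2$. Over a given finite field, the number of congruence classes of such spaces is therefore bounded in terms of $m$ alone. Over infinite fields we obtain a sharp version, which reaches down to half the critical dimension.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\K$ be a field. We treat two situations together:
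\begin{itemize}
\item In the \textbf{alternating case}, $\K$ is arbitrary, $\Matf_n(\K)$ is the space $\Mata_n(\K)$ of $n$ by $n$ alternating matrices, and $\epsilon:=1$.
\item In the \textbf{symmetric case}, the characteristic of $\K$ is not $2$, $\Matf_n(\K)$ is the space $\Mats_n(\K)$ of $n$ by $n$ symmetric matrices, and $\epsilon:=0$.
\end{itemize}
The greatest rank in a set $S$ of matrices is its \textbf{upper-rank} $\urk S$. Throughout, $r$ is an integer with $0\leq r<n-\epsilon$, even in the alternating case, and $s:=\lfloor r/2\rfloor$. A linear subspace of $\Matf_n(\K)$ is \textbf{$r$-maximal} when it is maximal among those with upper-rank at most $r$. The problem is to describe these spaces up to congruence.

The basic examples are the compression spaces. For $p+t\leq n$, let $\W_{n,p,t}$ consist of the matrices of $\Matf_n(\K)$ with the shape
$$\begin{bmatrix}
[?]_{p\times p} & [?] & [?]\\
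[?] & [?]_{t\times t} & 0\\
[?] & 0 & 0
\end{bmatrix}.$$
If $t=w+\epsilon$, this space has dimension
$$G(p,w):=p(n-p)+\binom{p+1-\epsilon}{2}+\binom{w+1}{2},$$
and it is $r$-maximal when $2p+w=r$. The function $g(p):=G(p,r-2p)$ is quadratic with leading coefficient $\frac32$, so its maximum on $[0,s]$ is
$$M:=\max\bigl(g(0),g(s)\bigr).$$

In analogy with Flanders's theorem \cite{Flanders}, $M$ is the greatest dimension of an $r$-maximal space. This is due to Meshulam \cite{Meshulam} for large fields, and the extremal symmetric spaces were found by Loewy and Radwan \cite{LoewyRadwan}. De Seguins Pazzis \cite{dSPaffine} removed the restrictions on the field (see also \cite{Meshulam2}). Extending a result of Loewy \cite{Loewy}, he then obtained the following theorem.

\begin{theo}[de Seguins Pazzis \cite{dSPlarge}]\label{oldtheo}
If $r\geq2$, every $r$-maximal space with dimension greater than $\max(g(1),g(s-1))$ is congruent to $\W_{n,0,r+\epsilon}$ or to $\W_{n,s,r-2s+\epsilon}$.
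\end{theo}

This covers at most $n$ values of the dimension, whereas $M$ is of the order of $rn$. Further down one meets maximal spaces that are not compression spaces. A list of all maximal spaces is regarded as out of reach (see the discussion of the rectangular case in \cite{dSPrevisited}), and small examples can be planted inside large compression spaces. Our purpose is to show that this is the only source of large examples.

\subsection{Main results}

\begin{Def}
A \textbf{core} of \textbf{size} $d$ is a pair $(\calC,k)$, where $\calC$ is a linear subspace of $\Matf_d(\K)$ and $0\leq k\leq d$. Its \textbf{rank} is the greatest rank of the last $d-k$ columns of a matrix of $\calC$. If $k\leq t$ and $p+t-k+d\leq n$, we set
$$\W_{n,p,t}[\calC,k]:=\W_{n,p,t}+\bigl\{0_{p+t-k}\oplus N\oplus 0_{n-p-t+k-d}\mid N\in\calC\bigr\}.$$
\end{Def}

Thus the core sits on the diagonal and shares $k$ indices with the $t$ by $t$ block. If it has rank at most $\rho$ and if $2p+w+\rho=r$, then $\W_{n,p,w+\epsilon}[\calC,k]$ has upper-rank at most $r$ (Lemma \ref{framelemma}). Our main theorem is a converse.

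\begin{theo}\label{maintheo}
There is an absolute constant $C$ with the following property. Let $m\geq1$, and let $S$ be an $r$-maximal subspace of $\Matf_n(\K)$ such that
$$\dim S\geq M-mn.$$
Then there are non-negative integers $p,w,\rho$ with
$$r=2p+w+\rho,\qquad \rho\leq Cm,\qquad \min(p,w)\leq Cm,$$
and a core $(\calC,k)$ with rank at most $\rho$ and size at most $160\rho^3$, such that $S$ is congruent to $\W_{n,p,w+\epsilon}[\calC,k]$.
\end{theo}

There is no assumption on the cardinality of $\K$. For fixed $m$, the theorem reduces the classification, for all $n$ and $r$ at once, to a problem on matrices of bounded size. Moreover $m$ may grow: the bound on $\rho$ is non-trivial as long as $m<r/C$, that is, on a fixed proportion of the whole range of dimensions.

\begin{cor}\label{finitecor}
If $\K$ is finite, the number of congruence classes of $r$-maximal subspaces of $\Matf_n(\K)$ with dimension at least $M-mn$ is bounded by a function of $m$ and $\#\K$ only.
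\end{cor}

Over an infinite field we have exact bounds, valid for every maximal space.

\begin{theo}\label{sharptheo}
Assume that $\K$ is infinite. Every $r$-maximal subspace $S$ of $\Matf_n(\K)$ is congruent to a space $\W_{n,p,w+\epsilon}[\calC,k]$, where $r=2p+w+\rho$ with $p,w,\rho\geq0$, the core has rank at most $\rho$ and size at most $\rho(\rho+1)$, and
$$\dim S\leq G(p,0)+\begin{cases}
\dbinom{w+1}{2}+\dbinom{\rho+1}{2} & \text{if $w>\rho$,}\\[3mm]
\dfrac{(w+\rho+1)^2}{4} & \text{if $w\leq\rho$.}
\end{cases}$$
\end{theo}

Suppose for instance that $S$ includes no space congruent to $\W_{n,1,0}$, so that $p=0$ and $\dim S\leq\binom{r+1}{2}$. As soon as $\dim S>(r+1)^2/4$, which is about half of this, $S$ includes a \emph{full} symmetric or alternating block of size greater than $r/2+\epsilon$. The first bound in Theorem \ref{sharptheo} is attained whenever $\rho$ is even, and the space $\Mata_{s+1}(\K)\oplus\Mata_{s+1}(\K)$, with $s$ even, shows that the threshold cannot be lowered (see Section \ref{sharpsection}).

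Let us compare these results with the theory of primitive spaces. Atkinson and Lloyd \cite{AtkLloyd} showed that a space of rectangular matrices splits into a compression part and a primitive part, and over large fields they bounded the size of the latter in terms of its rank; see also \cite{Atkinson,EisenbudHarris}, and \cite{LiQiao} for maximal spaces. The primitive part of a large space need not be small, however: $\Mata_{r+1}(\K)$ is itself primitive. The point here is to extract such a block, and to bound what remains in terms of $m$.

We mention two limitations. We have not computed $C$, so Theorem \ref{oldtheo} remains more precise than Theorem \ref{maintheo} in its own range. Also, we do not treat symmetric matrices in characteristic $2$, where the inclusion $\Mata_{r+1}(\K)\subset\Mats_{r+1}(\K)$ shows that the statement would have to be changed.

\subsection{Main strategy}

The proof of Theorem \ref{oldtheo} looks for a compression space that includes $S$. We look instead for a large compression space that is \emph{included in} $S$. By maximality, it suffices to find one that can be added to $S$ without raising the upper-rank. The model is Lov\'asz's proof of Tutte's theorem \cite{Lovasz}, in which an edge-maximal graph without a perfect matching is shown to consist of universal vertices and disjoint cliques. Rank-preserving directions were used by Draisma \cite{Draisma} to study maximal matrix spaces.

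Once such a compression space is chosen as large as possible, the rest of $S$ is a space of rectangular matrices with some upper-rank $\rho$, and we show that it has dimension $O(\rho^2)$. The main difficulty is to prove that $\rho$ is small.

Over an infinite field, we force the matrices of $S$ to vanish on more and more vectors, taken from kernels of matrices of greatest rank. In the alternating case the first step costs at most $r$ dimensions, and we prove that this bound drops by $2$ at each step unless $S$ includes a large block.

Over a small field there are no generic matrices, and we use the average size of the kernel instead. (The elementary formula for this average is well known; see \cite{Rossmann}.) It yields a compression space of which $S$ contains most of the dimension. A second counting argument shows that $S$ includes the whole of a slightly smaller one.

\subsection{Structure of the article}

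Section \ref{framesection} contains the basic rank computations. The size of the core is bounded in terms of $\rho$ in Section \ref{coresection}. In Sections \ref{infinitesection} and \ref{finitesection} we find large compression spaces inside $S$, over infinite and finite fields respectively. Theorems \ref{sharptheo} and \ref{maintheo} are deduced in Sections \ref{sharpsection} and \ref{mainsection}.

\section{Frames}\label{framesection}

Let $V$ be an $n$-dimensional vector space. We denote by $\calF(V)$ the space of all symmetric (respectively, alternating) bilinear forms on $V^*$, which we also view as linear maps from $V^*$ to $V$. The symbol $\bot$ refers to the duality between $V$ and $V^*$. For a subspace $U$ of $V$, we identify $\calF(U)$ with the space of all elements of $\calF(V)$ with range in $U$.

A \textbf{frame} is a pair $(P,U)$ of subspaces of $V$ with $P\subset U$. We always write $p=\dim P$ and $u=\dim U$, and we set
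$$\calW(P,U):=\{B\in\calF(V):\ BU^\bot\subset P\}=\calW(P,P)+\calF(U).$$
This space is represented by $\W_{n,p,u-p}$. The \textbf{defect} of the frame is
$$\rho:=r+\epsilon-p-u.$$
Restricting a form $A$ to $P^\bot$ gives an element $A\bmod P$ of $\calF(V/P)$, and the kernel of this reduction is $\calW(P,P)$.

\begin{lemma}\label{reductionlemma}
Let $A\in\calF(V)$ and $U\subset V$. Set $Q:=U^\bot$, let $\delta$ be the rank of $A$ on $Q\times Q$, and write $\dim AQ=\delta+\beta$. There are a subspace $\Lambda$ of $U^*$ with codimension $\beta$ and a form $A_0$ on $\Lambda$ such that
$$\forall B\in\calF(U),\quad \rk(A+B)=\delta+2\beta+\rk(A_0+B_{|\Lambda}).$$
\end{lemma}

\begin{proof}
Split $Q=Q_0\oplus Q_1$, where $Q_0$ is the radical of the restriction of $A$ to $Q\times Q$. As $BQ=0$, the orthogonal complement of $Q_1$ for $A+B$ does not depend on $B$. Write it as $Q_0\oplus Y$, and identify $Y$ with $V^*/Q=U^*$. The form $A+B$ vanishes on $Q_0\times Q_0$, and on $Q_0\times Y$ it is a pairing of rank $\beta$ that does not depend on $B$. Let $\Lambda$ be the kernel of this pairing in $Y$, and $A_0$ the restriction of $A$ to $\Lambda$. Row and column operations give the formula.
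\end{proof}

\begin{lemma}\label{framelemma}
Let $(P,U)$ be a frame and $A\in\calF(V)$. Let $\alpha(A)$ be the rank of the map $U^\bot\to V/P$ induced by $A$. The greatest rank in $A+\calW(P,U)$ is $\min(n,p+u+\alpha(A))$, rounded down to an even integer in the alternating case. In particular, it is at most $r$ if and only if $\alpha(A)\leq\rho$.
\end{lemma}

\begin{proof}
If $P=0$ this follows from Lemma \ref{reductionlemma}. In general, the greatest rank $\bar r$ of a reduction mod $P$ is therefore $u-p+\alpha(A)$, suitably rounded, and no element has rank above $\bar r+2p$. Take an element whose reduction has rank $\bar r$. By adding an element of $\calW(P,P)$, we make it map the radical of this reduction into $P$ with rank $\min(p,n-p-\bar r)$. The first case, applied to the frame $(0,P)$, then gives the rank $p+\bar r+\min(p,n-p-\bar r)$, suitably rounded. The last statement follows because $r<n-\epsilon$.
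\end{proof}

Let $S$ be $r$-maximal. We call $(P,U)$ a \textbf{frame of $S$} when $\calW(P,U)\subset S$, and we order frames by inclusion of both components. Lemma \ref{framelemma} has two consequences that we shall use constantly:
\begin{enumerate}[(F1)]
\item $(P,U)$ is a frame of $S$ if and only if $\alpha(A)\leq\rho$ for all $A\in S$.
\item If $(P,P)$ is a frame of $S$, then $S\bmod P$ is $(r-2p)$-maximal in $\calF(V/P)$. Its frames correspond to the frames $(P',U')$ of $S$ with $P\subset P'$, and defects are preserved.
\end{enumerate}
In the alternating case $\calW(P,U)=\calW(P,P)$ when $u=p+1$. Hence, in both cases, a maximal frame satisfies $w:=u-p-\epsilon\geq0$, and $r=2p+w+\rho$.

The \textbf{residual space} of a frame $(P,U)$ of $S$ is the space $R$ of all maps $U^\bot\to V/P$ induced by elements of $S$. Thus $\urk R\leq\rho$ and $\dim S=\dim\calW(P,U)+\dim R$.

\begin{lemma}\label{corelemma}
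Let $a$ be the dimension of the sum of the ranges of the elements of $R$, and $b$ the codimension of their common kernel. Then $S$ is represented by $\W_{n,p,u-p}[\calC,k]$ for some core with rank at most $\rho$ and size at most $a+b$.
\end{lemma}

\begin{proof}
We can assume that $P=0$. Write the annihilator of the common kernel as $U\oplus T$, so that $\dim T=b$ and $S\subset\calF(U\oplus T)$. Let $V_0$ be the sum of $T$ and of the ranges of the elements of $R$. Choose a basis adapted to a splitting $V=U_1\oplus(U\cap V_0)\oplus T\oplus V_1$. In a matrix of $S$, the columns indexed by $T$ lie in $V_0=(U\cap V_0)\oplus T$, so the block indexed by $U_1$ and $T$ vanishes. Hence $S=\calF(U)+(S\cap\calF(V_0))$. We take $\calC:=S\cap\calF(V_0)$ and $k:=\dim(U\cap V_0)$.
\end{proof}

\section{On the residual space of a maximal frame}\label{coresection}

\subsection{Infinite fields}

Here $\K$ is infinite, and ``generic'' means ``in a non-empty Zariski-open set''. Let $R$ be a linear subspace of $\Hom(E,F)$. A \textbf{probe} of $R$ is a triple $z=(A,x,y)$ where $A\in R$ has the greatest rank, $x\in\Ker A$, and $y\in F^*$ vanishes on $\im A$. The probes form a vector bundle over an open subset of $R$. They therefore form an irreducible set, and finitely many generic conditions can be met at once.

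The next lemma is classical \cite{Flanders,Atkinson}. It expresses the vanishing of the terms of order $1$ and $2$ in $t$ in the Schur complement of $A+tB$.

\begin{lemma}\label{flanderslemma}
Let $(A,x,y)$ be a probe and $B\in R$. Then $Bx=Ax'$ for some $x'\in E$, and $y(Bx')=0$.
\end{lemma}

Set $\varphi_z(B):=(Bx,y\circ B)$ and, for a subspace $T$ of $R$,
$$c(T):=\max_z\dim\varphi_z(T),\qquad d(T):=\max_z\dim Tx.$$
Both maxima are attained generically. The spaces $\im A$ and $(\Ker A)^\bot$ are put in duality by $A$, and Lemma \ref{flanderslemma} says that $\varphi_z(R)$ lies in their product and is totally singular for the resulting hyperbolic quadratic form. Hence
\begin{equation}\label{costbound}
c(R)\leq\urk R.
\end{equation}
We shall use the following obvious remark, and its analogue for $d$.
\begin{itemize}
\item[($*$)] Let $T'\subset T$. If, for generic $z$, there are $j$ independent linear forms on $T$ that factor through $\varphi_z$ and vanish on $T'$, then $c(T')\leq c(T)-j$.
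\end{itemize}

Following \cite{LiQiao}, we say that $R$ is \textbf{pre-primitive} when the vectors $x$ of its probes span $E$ and the forms $y$ span $F^*$. In the next result, $a$ and $b$ are as in Lemma \ref{corelemma}; the bounds on these two numbers go back to Atkinson and Lloyd \cite{AtkLloyd}.

\begin{lemma}\label{primitivelemma}
If $R$ is pre-primitive and $\urk R\leq\rho$, then each of $a$, $b$ and $\dim R$ is at most $\binom{\rho+1}{2}$.
\end{lemma}

\begin{proof}
Set $F_0:=0$. As long as possible, choose a probe $(A_i,x_i,y_i)$ with $Rx_i\not\subset F_{i-1}$, and set $F_i:=F_{i-1}+Rx_i$. The last $F_i$ has dimension $a$. For generic $B$, the vectors $Bx_1,\dots,Bx_{i-1}$ are independent elements of $F_{i-1}$. Hence every element of $R$ has rank at most $\rho-i+1$ modulo $F_{i-1}$. As $Rx_i\subset\im A_i$, we get $\dim F_i/F_{i-1}\leq\rho-i+1$. This bounds $a$, and $b$ by transposition.

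Next, let $T$ be a non-zero subspace of $R$. Choose a probe $z_1$ with $Tx_1\neq0$, and set $T':=T\cap\Ker\varphi_{z_1}$, so that $\dim T/T'\leq c(T)$. For generic $z$ the form $B\mapsto y(Bx_1)$ is non-zero on $T$, whence $c(T')\leq c(T)-1$ by ($*$). By induction, $\dim T\leq\binom{c(T)+1}{2}$, and we conclude by \eqref{costbound}.
\end{proof}

\begin{prop}\label{infinitecore}
Assume that $\K$ is infinite. The residual space of a maximal frame of an $r$-maximal space is pre-primitive.
\end{prop}

\begin{proof}
By (F2) we can assume that the frame is $(0,U)$. Set $Q:=U^\bot$, and let $Q'\subset Q$ be the span of the vectors $x$. For generic $A\in R$ we have $\Ker A\subset Q'$, whence $\dim AQ'\leq\rho-\dim Q/Q'$. This inequality extends to all $A\in R$. By (F1), $(0,Q'^\bot)$ is a frame of $S$, and so $Q'=Q$.

Let $v\in V$ be annihilated by all the forms $y$. If $(A,x,y)$ is a probe then so is $(A,x,x)$, because the forms in $S$ are symmetric or alternating. Thus $v\in Q^\bot=U$. If $v\neq0$, then generic elements of $R$, and hence all of them, have rank at most $\rho-1$ modulo $v$. By (F1), $(\K v,U)$ is then a frame of $S$, a contradiction.
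\end{proof}

\subsection{Finite fields}

\begin{lemma}\label{coverlemma}
Let $R\subset\Hom(E,F)$ be a linear subspace with upper-rank $\rho$. Some subspace of $E$ with codimension at most $2\rho$ is mapped by all the elements of $R$ into one subspace of $F$ with dimension at most $2\rho$.
\end{lemma}

\begin{proof}
Take $A\in R$ with rank $\rho$. Suppose that $B\in R$ induces a map $\Ker A\to F/\im A$ with rank $\beta$. In suitable bases, some minor of $B+tA$ of order $\rho+\beta$ is a polynomial in $t$ of degree $\rho$. Both $0$ and $1$ are roots with multiplicity at least $\beta$, so $\beta\leq\rho/2$. We conclude by applying induction to the space of induced maps.
\end{proof}

\begin{prop}\label{finitecore}
Assume that $\K$ is finite. The residual space of a maximal frame of an $r$-maximal space $S$ has dimension at most $80\rho^2$, where $\rho$ is the defect of the frame.
\end{prop}

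\begin{proof}
Set $q:=\#\K$. We can assume that $\rho\geq1$ and that the frame is $(0,U)$. Set $Q:=U^\bot$ and $\theta:=9\rho+1$. Lemma \ref{coverlemma} gives a subspace $Q_1$ of $Q$ with codimension at most $2\rho$, which $S$ maps into a subspace $T_1$ of dimension at most $2\rho$. Write $Q_1^\bot=U\oplus T_2$ and set $T:=T_1+T_2$. Then $\dim T\leq4\rho$ and $S\subset\calW(T,U+T)$.

\vskip2mm
\noindent\textbf{Step 1: Shrinking the frame $(T,U+T)$.}\\
We start from $(P',U'):=(T,U+T)$. At each stage we write $Q':=U'^\bot$ and $S':=S\cap\calW(P',U')$, and we perform one of the following moves if possible.
\begin{enumerate}[(a)]
\item If $x\in V^*\setminus P'^\bot$ and the forms $B(x,\cdot)_{|Q'}$, for $B\in S'$, make up a space of dimension at most $\theta$, replace $P'$ with $P'\cap\Ker x$.
\item If $x\in(Q\cap P'^\bot)\setminus Q'$ and $\dim S'x\leq\theta$, replace $U'$ with $U'\cap\Ker x$.
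\end{enumerate}
Each move preserves the inclusion $P'+U\subset U'$ and lowers $\dim S'$ by at most $\theta$. There are at most $8\rho$ moves, so in the end $\dim S/S'\leq80\rho^2$. Since no move remains available, $\dim S'x>\theta$ for every $x\in Q\setminus Q'$. It suffices to prove that the final frame is $(0,U)$.

\vskip2mm
\noindent\textbf{Step 2: The final frame is a frame of $S$.}\\
Fix $A\in S$. Let $\alpha\leq\rho$ be the rank of the induced map $Q'\to V/P'$, and $L$ its kernel. Choose $B\in S'$ uniformly at random, and note that $(A+B)L\subset P'$.

A given non-zero linear form on $P'$ vanishes on $(A+B)L$ with probability at most $q^{\rho-\theta-1}$. For a given non-zero class $x\in Q/Q'$, we have $(A+B)x\in AQ'+P'$ with probability at most $q^{5\rho-\theta-1}$. There are at most $q^{4\rho}$ events of each kind, and so some $B$ avoids them all. For this $B$ we have $(A+B)Q'=AQ'+P'$, and
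$$\rho\geq\dim(A+B)Q=\alpha+\dim P'+\dim U'/U.$$
In other words, $\alpha$ does not exceed the defect of $(P',U')$. By (F1) this is a frame of $S$, and it equals $(0,U)$ by maximality.
\end{proof}

\section{Finding a large block over an infinite field}\label{infinitesection}

In this section, $\K$ is infinite and $S$ is an $r$-maximal subspace of $\calF(V)$.

\subsection{The alternating case}

\begin{prop}\label{altblock}
In the alternating case, assume that every frame $(P,U)$ of $S$ satisfies $P=0$ and $u\leq s+1$. Then $\dim S\leq s(s+1)$.
\end{prop}

We use the probes $z=(A,x,y)$ of $S$ itself. Here $x$ and $y$ both range over $\Ker A$, and up to a sign $\varphi_z(B)=(Bx,By)\in V\otimes\K^2$.

\begin{claim}
Let $v,v'\in V$. Then $v\wedge v'\in S$ if and only if $v$ and $v'$ have dependent restrictions to $\Ker A$ for generic $A\in S$.
\end{claim}

\begin{proof}
The condition is necessary by Lemma \ref{flanderslemma}. Conversely, assume that it holds and that $v\wedge v'\neq0$. For generic $A$, some non-zero combination $v''$ of $v$ and $v'$ lies in $\im A$. Then $A\bmod\K v''$ has rank $\rk A-2$, so $\rk(A+t\,v\wedge v')\leq r$ for all $t\in\K$. This extends to all $A\in S$, and we conclude by maximality.
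\end{proof}

A non-zero vector $v$ cannot vanish on all generic kernels, for otherwise $(\K v,\K v)$ would be a frame of $S$. Hence these kernels span $V^*$, and the relation $v\wedge v'\in S$ is an equivalence on $V\setminus\{0\}$. With $0$ added, its classes are linear subspaces, which we call the \textbf{cliques}. A clique $U$ satisfies $\calF(U)\subset S$, so $\dim U\leq s+1$. For a generic probe, the map $v\mapsto(x(v),y(v))$ sends $U$ onto a line $\K\lambda_U$ of $\K^2$, and it sends two given distinct cliques onto distinct lines.

We shall construct probes $z_1,\dots,z_s$. Let $V_i$ be the common kernel of $x_1,y_1,\dots,x_i,y_i$ in $V$, and set $S_i:=S\cap\calF(V_i)$. We require:
\begin{enumerate}
\item[(a$_i$)] $c(S_i)\leq2(s-i)$;
\item[(b$_i$)] $\dim(U\cap V_i)\leq s-i+1$ for every clique $U$.
\end{enumerate}
Both hold for $i=0$, the first one by \eqref{costbound}. Assume that they hold for some $i<s$, and call a clique \textbf{critical} when it gives equality in (b$_i$).

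\begin{claim}
There are at most two critical cliques.
\end{claim}

\begin{proof}
Suppose that $U_1,U_2,U_3$ are distinct critical cliques, and let $z$ be generic. The space $\varphi_z(S_i)$ includes $\varphi_z(\calF(U_j\cap V_i))=H_j\otimes\lambda_{U_j}$, where $H_j$ is a hyperplane of $U_j\cap V_i$ and so has dimension $s-i\geq1$. By (a$_i$),
$$H_3\otimes\lambda_{U_3}\subset(H_1\otimes\lambda_{U_1})\oplus(H_2\otimes\lambda_{U_2}).$$
As $H_1\cap H_2=0$ and $\lambda_{U_1},\lambda_{U_2}$ are independent, every rank $1$ tensor on the right lies in one of the summands. Thus $U_3$ meets $U_1$ or $U_2$ non-trivially, which is absurd.
\end{proof}

\begin{claim}\label{dropclaim}
For a generic probe $z'=(A',x',y')$, we have $c(S_i\cap\Ker\varphi_{z'})\leq2(s-i)-2$.
\end{claim}

\begin{proof}
We can assume that $S_i\neq0$. Let $j(z,z')$ be the rank of the four linear forms
$$B(x,x'),\quad B(x,y'),\quad B(y,x'),\quad B(y,y')$$
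on $S_i$. They factor through $\varphi_z$ and vanish on $\Ker\varphi_{z'}$. Since the kernels span $V^*$, we have $j(z,z')\geq1$ for some pair. By ($*$) and the semicontinuity of the rank, it only remains to find one pair with $j(z,z')\geq2$ in the case when $c(S_i)=2(s-i)$.

Fix $z$ such that $\Gamma:=\varphi_z(S_i)$ has dimension $2(s-i)$, and such that $x$ is non-zero on $U\cap V_i$ for each critical clique $U$. Suppose that $j(z,z')\leq1$ for all $z'$. Then, for each $z'$, the vectors
$$\bigl(x'(v_1),y'(v_1),x'(v_2),y'(v_2)\bigr),\qquad(v_1,v_2)\in\Gamma,$$
are collinear. One of the two projections of $\Gamma$ to $V$ is non-zero, say the first one. It is injective: an element with $v_1\neq0$ and an element $(0,v_2)\neq0$ would give independent vectors for generic $z'$. By collinearity, its range lies in a single clique $U$. This range also lies in $V_i\cap\Ker x$, by Lemma \ref{flanderslemma}. Hence
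$$\dim(U\cap V_i\cap\Ker x)\geq2(s-i)\geq s-i+1.$$
By (b$_i$), $U$ is critical and $x$ vanishes on $U\cap V_i$, against the choice of $z$.
\end{proof}

Choose $z_{i+1}$ as in Claim \ref{dropclaim}, with $x_{i+1}$ non-zero on $U\cap V_i$ for each critical clique $U$. Then (a$_{i+1}$) and (b$_{i+1}$) hold. In the end $c(S_s)=0$, so $S_s=0$ and
$$\dim S\leq\sum_{i=0}^{s-1}c(S_i)\leq s(s+1).$$
This proves Proposition \ref{altblock}.

\subsection{The symmetric case}

\begin{prop}\label{symblock}
In the symmetric case, assume that $S$ has a maximal frame $(0,U)$ with $u\leq s$. Then
$$\dim S\leq u(r+1-u)+\binom{s-u+1}{2}\leq\frac{(r+1)^2}{4}\cdot$$
\end{prop}

\begin{proof}
Set $Q:=U^\bot$. We use the probes of the residual space $R\subset\Hom(Q,V)$, which is pre-primitive by Proposition \ref{infinitecore}. We have $c(R)\leq\rho=r-u$.

We also have $d(R)\leq s$. Indeed, by Lemma \ref{framelemma}, an element of greatest rank in $R$ is the restriction of an element $A$ of greatest rank in $S$. For $x\in\Ker A$, Lemma \ref{flanderslemma} applied to $(A,x,x)$ shows that $Sx$ is totally singular for the non-degenerate quadratic form induced by $A$ on $\im A$.

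Set $R_0:=R$. For $i=1,\dots,u$, choose a generic probe $z_i$ and set $R_i:=R_{i-1}\cap\Ker\varphi_{z_i}$. The forms $y_1,\dots,y_u$ restrict to a basis of $U^*$. If $R_{i-1}\neq0$, then for generic $z$ the linear forms $B\mapsto y(Bx_i)$ and $B\mapsto y_i(Bx)$ are non-zero on $R_{i-1}$. As $u\leq s\leq\rho$, remark ($*$) gives
$$c(R_i)\leq\rho-i\quad\text{and}\quad d(R_i)\leq s-i\qquad(0\leq i\leq u).$$

Now let $T$ be a non-zero subspace of $R_u$. No non-zero element of $T$ has its range in $U$, so $T$ does not vanish on $Q\times Q$. Hence there is a probe $z'$ such that, for generic $z$, the form $B\mapsto B(x,x')$ is non-zero on $T$. It factors through $Bx$, and by symmetry it vanishes on $T':=\{B\in T:\ Bx'=0\}$. Thus $d(T')\leq d(T)-1$, while $\dim T/T'\leq d(T)$. By induction, $\dim R_u\leq\binom{s-u+1}{2}$. Therefore
$$\dim S\leq\binom{u+1}{2}+\sum_{i=0}^{u-1}(\rho-i)+\binom{s-u+1}{2}=u(r+1-u)+\binom{s-u+1}{2}.$$
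This is non-decreasing in $u$ for $0\leq u\leq s$, and it equals $s(r+1-s)$ for $u=s$.
\end{proof}

\section{Finding a large frame over a finite field}\label{finitesection}

In this section $\K$ is finite, with $q$ elements. Our goal is the following result.

\begin{prop}\label{smalldefect}
There are absolute constants $c_0>0$ and $r_0$ such that, if $r\geq r_0$ and $n\leq640r$, every $r$-maximal space with dimension at least $M-c_0r^2$ has a frame with defect at most $r/640$.
\end{prop}

\subsection{Two lemmas on affine spaces}

\begin{lemma}\label{taillemma}
Consider the space of all symmetric matrices of size $\ell$, or of all alternating ones, or of all $\ell'$ by $\ell$ matrices with $\ell'\geq\ell$. In it, every affine subspace with codimension $\kappa$ contains a matrix with rank at least $\ell-O(\sqrt\kappa+1)$, the constant being absolute.
\end{lemma}

\begin{proof}
There are at most $4q^{j(\ell-j)}$ subspaces of dimension $j$ in $\K^\ell$, and annihilating one of them imposes at least $j\ell-\binom{j+1}{2}$ linear conditions. So the proportion of matrices with rank at most $\ell-j$ is at most $4q^{-\binom j2}$. This is less than $q^{-\kappa}$ if $\binom j2>\kappa+2$.
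\end{proof}

The second lemma removes the error term, under an assumption that resembles a minimum degree condition for graphs.

\begin{lemma}\label{diraclemma}
Let $\Lambda$ have dimension $\ell\geq200$. Let $T$ be a linear subspace of $\calF(\Lambda^*)$ with codimension at most $\ell^2/200$, such that $\dim Tx\geq\ell/2$ for all $x\in\Lambda\setminus\{0\}$. Then every coset of $T$ in $\calF(\Lambda^*)$ contains a form whose rank is the greatest one in $\calF(\Lambda^*)$.
\end{lemma}

\begin{proof}
Let $N$ be the annihilator of $T$ in the symmetric (respectively, exterior) square of $\Lambda$, where we write products as $xy$. The average number of non-zero vectors in the radical of an element of the coset is at most
$$\sum_{x\neq0}q^{-\dim Tx}=q^{-\ell}\,\#\{(x,y):\ x\neq0,\ xy\in N\}.$$
Call such a pair trivial when $xy=0$. There are fewer than $q^{\ell+\epsilon}$ trivial pairs, and we shall show that there are at most $q^{\ell-1}$ others. The average is then less than $q^\epsilon+q^{-1}$, which is less than $q^{\epsilon+1}-1$ (recall that $q\geq3$ if $\epsilon=0$). So some radical has dimension at most $\epsilon$, as required.

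Call a plane of $\Lambda$ \emph{good} when it has a basis $(x,y)$ with $xy\in N$. Take a maximal family of good planes with pairwise zero intersections, and let $Z$ be their union together with $0$. Set $j:=\lfloor\ell/5\rfloor$.

\vskip2mm
\noindent\textbf{Step 1: $\#Z\leq q^{2j+3}$.}\\
Otherwise the family has at least $2q^{2j}$ members. Take exactly that many, with bases $(x_i,y_i)$ as above. Let $\pi:\Lambda\to\K^j$ be a uniformly random linear map, and $(e_a)$ the standard basis of $\K^j$. For fixed $a<b$, the events $(\pi x_i,\pi y_i)=(e_a,e_b)$ are pairwise independent with probability $q^{-2j}$. By Chebyshev's inequality, one of them occurs with probability at least $\frac12$. Hence, for some $\pi$, the image of $N$ contains at least half of the products $e_ae_b$ with $a<b$. This gives $\dim N\geq j(j-1)/4>\ell^2/200$, a contradiction.

\vskip2mm
\noindent\textbf{Step 2: Counting the non-trivial pairs.}\\
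In the alternating case, such a pair spans a good plane, which contains some $z\in Z\setminus\{0\}$. Each $z\neq0$ lies in at most $q^{\ell/2}$ good planes. So there are at most $q^{\ell/2+4}\,\#Z\leq q^{\ell-1}$ pairs.

In the symmetric case, set $Y_z:=\{v\in\Lambda:\ v^2-z^2\in N\}$ for $z\in Z$. If $\#Y_z>q\,\#Z$, we can choose $v\in Y_z\setminus Z$ and $v'\in Y_z\setminus(Z+\K v)$. Since $(v-v')(v+v')\in N$, these vectors span a good plane that meets $Z$ only in $0$, contradicting maximality. Hence $\#Y_z\leq q\,\#Z$.

At most $2q^{\ell/2}\,\#Z$ non-trivial pairs have $x\in Z$ or $y\in Z$. For any other one there are non-zero scalars $a,b$ with $z:=ax+by\in Z$ (take $z=0$ if $x$ and $y$ are collinear). Then $v:=ax-by$ belongs to $Y_z$, and $(a,b,z,v)$ determines the pair. The total is at most $2q^{\ell/2}\,\#Z+q^3(\#Z)^2\leq q^{\ell-1}$.
\end{proof}

\subsection{The absorption lemmas}

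Suppose that Proposition \ref{smalldefect} fails. We then have a sequence of $r$-maximal spaces $S\subset\calF(V)$, over finite fields that may vary, such that
$$r\to\infty,\qquad n\leq640r,\qquad\dim S\geq M-o(r^2),$$
and none of which has a frame with defect at most $r/640$. Until the end of the section, asymptotic notation refers to this sequence, and we pass to subsequences freely. We shall reach a contradiction by producing frames with defect $o(r)$. The next two lemmas show that approximate frames are enough.

\begin{lemma}\label{absorbblock}
Assume that $u=r+o(r)$ and that $S\cap\calF(U)$ has codimension $\kappa=o(r^2)$ in $\calF(U)$. Then $S$ has a frame with defect $o(r)$.
\end{lemma}

\begin{proof}
Set $\gamma:=\sqrt\kappa+1$. As long as some non-zero $x\in U^*$ satisfies $\dim(S\cap\calF(U))x<\dim U-1-\gamma$, replace $U$ with $\Ker x$. Each replacement lowers the codimension of $S\cap\calF(U)$ by more than $\gamma$, so there are only $o(r)$ of them. We can therefore assume that no such $x$ exists.

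Let $A\in S$, and take $\delta,\beta,\Lambda,A_0$ from Lemma \ref{reductionlemma}. The restrictions to $\Lambda$ of the elements of $S\cap\calF(U)$ form a space $T$ with codimension at most $\kappa$. Lemma \ref{taillemma} gives $r\geq\delta+2\beta+(u-\beta)-o(r)$, so $\beta=o(r)$ uniformly in $A$. Hence $\dim\Lambda=r+o(r)$, and $\dim Tx\geq u-1-\gamma-\beta=r-o(r)$ for all non-zero $x\in\Lambda$. For large $r$, Lemma \ref{diraclemma} shows that the greatest rank in $A+\calF(U)$ is attained in $S$. By maximality, $(0,U)$ is a frame of $S$.
\end{proof}

\begin{lemma}\label{absorbrows}
Assume that $n\geq\frac54r-o(r)$, that $p=\frac r2+o(r)$, and that $T:=S\cap\calW(P,P)$ has codimension $\kappa=o(r^2)$ in $\calW(P,P)$. Then $S$ has a frame with defect $o(r)$.
\end{lemma}

\begin{proof}
Set $\gamma:=\sqrt\kappa+1$. We can assume that
\begin{equation}\label{rowdegree}
\forall x\in V^*\setminus P^\bot,\quad\dim\{B(x,\cdot)_{|P^\bot}\mid B\in T\}\geq n-p-\gamma.
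\end{equation}
Indeed, if this fails for some $x$, replacing $P$ with $P\cap\Ker x$ lowers the codimension by more than $\gamma$, and this can happen only $o(r)$ times.

Let $A\in S$. Let $\delta$ be the rank of $A\bmod P$ and $L\subset P^\bot$ its radical, so that $\dim L=n-p-\delta$. The maps $L\to P$ induced by the elements of $A+T$ form an affine space with codimension at most $\kappa$. By Lemma \ref{taillemma}, one of them has rank $\beta\geq\min(p,n-p-\delta)-o(r)$. Now apply Lemma \ref{reductionlemma} with $U=P$, and Lemma \ref{taillemma} to the restrictions of $T\cap\calF(P)$. We find
$$r\geq\delta+\beta+p-o(r)\geq\min(\delta+2p,n)-o(r).$$
Hence $\delta=o(r)$, uniformly in $A$.

By \eqref{rowdegree}, a uniformly random $B\in T$ satisfies $(A+B)L\neq P$ with probability at most $q^{p-(n-p-\gamma-\delta)}$, which is less than $1$ for large $r$. So we can in fact achieve $\beta=p$, and then $\delta+2p\leq r$ by Lemma \ref{reductionlemma}. By (F1), $(P,P)$ is a frame of $S$.
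\end{proof}

\subsection{Proof of Proposition \ref{smalldefect}}

The average size of the kernel of an element of $S$ is $\sum_{x\in V^*}q^{-\dim Sx}$, and it is at least $q^{n-r}$. Hence, for some integer $d$, the set $X_0:=\{x:\ \dim Sx=d\}$ has at least $q^{n-r+d}/(n+1)$ elements.

Set $h:=\lceil\sqrt r\,\rceil$ and start from $Q:=V^*$. As long as some subspace with codimension at least $h$ in $Q$ contains a proportion at least $r^{-3}$ of $X_0\cap Q$, replace $Q$ with that subspace. This happens $O(\sqrt r)$ times. Set $U:=Q^\bot$. Choose $f$ so that the set
$$X:=\{x\in X_0\cap Q:\ \dim(Sx\cap U)=f\}$$
is as large as possible, and put $e:=d-f$. Then $X=-X$, $f\leq u$, and
\begin{equation}\label{sizeX}
q^{n-u}\geq\#X\geq q^{n-r+d-o(r)},\qquad\text{whence}\qquad u+e+f\leq r+o(r).
\end{equation}
Moreover, for large $r$, a subspace with codimension at least $h$ in $Q$ contains a proportion at most $(n+1)r^{-3}\leq1/r$ of $X$.

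\begin{claim}\label{greedyclaim}
One has $\dim S\leq\dim(S\cap\calF(U))+f(n-u)+\frac{e^2}{2}+o(r^2)$.
\end{claim}

\begin{proof}
Choose $x_1,\dots,x_{n-u}$ in $X$, uniformly and independently. Let $F$ be a fixed subspace of $V/U=Q^*$, and $F_i$ the common kernel of $x_1,\dots,x_i$ in $F$. If $\dim F_i\geq h$, then $F_{i+1}\neq F_i$ with conditional probability at least $1-1/r$. Therefore
\begin{equation}\label{spread}
\mathbb E\dim F_i\leq\max(\dim F-i,0)+h+n/r.
\end{equation}
Let $S_i$ consist of the elements of $S$ that annihilate $x_1,\dots,x_i$. Then $\dim S_i/S_{i+1}=\dim S_ix_{i+1}$. Since our forms are symmetric or alternating, $x_1,\dots,x_i$ vanish on $S_ix_{i+1}$. Fix $x_{i+1}$ and apply \eqref{spread} to the image of $Sx_{i+1}$ in $V/U$: this gives
$$\mathbb E\dim S_i/S_{i+1}\leq f+\max(e-i,0)+o(r).$$
Finally, \eqref{spread} with $F=V/U$ shows that the span of all the $x_i$ has expected codimension $o(r)$ in $Q$. So $\mathbb E\dim S_{n-u}\leq\dim(S\cap\calF(U))+o(r^2)$, and it remains to sum.
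\end{proof}

Set $w:=u-f\geq0$. By Claim \ref{greedyclaim} and \eqref{sizeX},
$$M-o(r^2)\leq fn-\frac{f^2}{2}+\frac{w^2+e^2}{2}\qquad\text{and}\qquad2f+w+e\leq r+o(r).$$
We can assume that $n/r$, $f/r$, $w/r$ and $e/r$ converge. The function $\psi(t):=tn-\frac{t^2}{2}+\frac{(r-2t)^2}{2}$ has second derivative $3$, and $M=\max(\psi(0),\psi(r/2))+O(r)$. The middle expression above is at most $\psi(f)-we+o(r^2)$. It follows that $f/r$ tends to $0$ or to $\frac12$, that $we=o(r^2)$, and that $2f+w+e=r+o(r)$. This leaves three cases.

\vskip2mm
\noindent\textbf{Case 1: $u=r+o(r)$, and $e,f=o(r)$.}\\
By Claim \ref{greedyclaim}, $\dim(S\cap\calF(U))\geq\frac{r^2}{2}-o(r^2)$, and Lemma \ref{absorbblock} applies.

\vskip2mm
\noindent\textbf{Case 2: $u$ and $f$ are $\frac r2+o(r)$, and $e=o(r)$.}\\
Here $\psi(r/2)\geq\psi(0)-o(r^2)$, that is $n\geq\frac54r-o(r)$. The span of $X$ has codimension less than $h$ in $Q$, and for $x\in X$ the image of $Sx$ in $V/U$ has dimension $e$. Hence $\dim(S\bmod U)\leq n(e+h)=o(r^2)$. As $\dim\calW(U,U)\leq M+o(r^2)$, Lemma \ref{absorbrows} applies with $P=U$.

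\vskip2mm
\noindent\textbf{Case 3: $e=r+o(r)$, and $u=o(r)$.}\\
Here $d=r+o(r)$ and $\#X\geq q^{n-o(r)}$. We shall show that many of the spaces $Sx$ are close to a single one. Fix $\eta\in(0,1)$. For a triple $(x_1,x_2,x_3)\in X^3$, consider
$$\Gamma:=\{(Bx_1,Bx_2,Bx_3)\mid B\in S\}\subset Sx_1\times Sx_2\times Sx_3,$$
and call the triple \emph{bad} when $\dim\Gamma\leq(3-\eta)r$.

\begin{claim}\label{badclaim}
For large $r$, there are at most $q^{3n-r/10}$ bad triples.
\end{claim}

\begin{proof}
Assume the contrary along a subsequence. We repeat the proof of Claim \ref{greedyclaim}, but we first annihilate $t:=\lfloor\eta r/9\rfloor$ independent uniformly random bad triples. This costs at most $t(3-\eta)r$ dimensions.

At most $q^{3n+3-r/2}$ triples of linear forms are dependent on a given subspace of $V$ with dimension at least $r/2$. For a random bad triple, this event has probability less than $1/r$. As $d-3t\geq r/2$, it follows that, for each $x\in X$, the common kernel of our $3t$ forms in $Sx$ has expected dimension $r-3t+o(r)$. Continuing with random elements of $X$, and using \eqref{spread} and $u=o(r)$, we obtain
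$$\dim S\leq t(3-\eta)r+\frac{(r-3t)^2}{2}+o(r^2)=\Bigl(\frac12-\frac{\eta^2}{18}\Bigr)r^2+o(r^2).$$
This contradicts $\dim S\geq M-o(r^2)$.
\end{proof}

Since $X=-X$, the Cauchy--Schwarz inequality gives at least $(\#X)^4q^{-n}\geq q^{3n-o(r)}$ triples of $X^3$ whose sum belongs to $X$. By Claim \ref{badclaim}, $q^{3n-o(r)}$ of them are not bad. For such a triple, $\Gamma$ has codimension at most $\eta r+o(r)$ in $Sx_1\times Sx_2\times Sx_3$, and addition maps $\Gamma$ onto the $d$-dimensional space $S(x_1+x_2+x_3)$. Therefore
$$\dim(Sx_1+Sx_2)\leq d+\eta r+o(r).$$
For some $x_1$, this holds for $q^{n-o(r)}$ vectors $x_2$, and these span a subspace with codimension $o(r)$ in $V^*$. Set $U':=Sx_1$, which has dimension $r+o(r)$. Then the image of $S$ in $\Hom(V^*,V/U')$ has dimension at most $\eta rn+o(r^2)$, and the kernel of this projection is $S\cap\calF(U')$. Letting $\eta$ tend to $0$ slowly enough, we see that Lemma \ref{absorbblock} applies to $U'$.

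In all three cases $S$ has a frame with defect $o(r)$. This contradiction proves Proposition \ref{smalldefect}.

\section{Proof of Theorem \ref{sharptheo}}\label{sharpsection}

Choose a frame $(P,U)$ of $S$ with $p$ as large as possible, and then with $u$ as large as possible. It is a maximal frame. Let $\rho$ be its defect and $w:=u-p-\epsilon$. By Proposition \ref{infinitecore} and Lemmas \ref{primitivelemma} and \ref{corelemma}, $S$ has the required form and
$$\dim S\leq G(p,w)+\binom{\rho+1}{2}.$$
This is the first bound.

Assume now that $w\leq\rho$. By (F2), $S\bmod P$ is $(w+\rho)$-maximal. All its frames have first component $0$, and their second component has dimension at most $w+\epsilon\leq\lfloor\frac{w+\rho}{2}\rfloor+\epsilon$. By Proposition \ref{altblock} or \ref{symblock}, $\dim(S\bmod P)\leq(w+\rho+1)^2/4$. As $\dim\calW(P,P)=G(p,0)$, the theorem is proved.

\vskip2mm
Let us justify the statements on sharpness. Let $\rho$ be even and $w>\rho$. Take $k=\rho+1$ and
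$$\calC:=\left\{\begin{bmatrix}0&N\\(-1)^\epsilon N^T&0\end{bmatrix}\mid N\in\Mata_{\rho+1}(\K)\right\}.$$
The dimension of $\W_{n,p,w+\epsilon}[\calC,k]$ equals the first bound. Its residual space is $\Mata_{\rho+1}(\K)$, padded with zero rows and columns. By the first part of Lemma \ref{flanderslemma}, this cannot be enlarged without raising its upper-rank. So the space is $r$-maximal, by Lemma \ref{framelemma}.

For even $s$, the same argument shows that $\Mata_{s+1}(\K)\oplus\Mata_{s+1}(\K)$ is $2s$-maximal. Its dimension is $s(s+1)=\lfloor(r+1)^2/4\rfloor$. Each of its rank $2$ matrices lies in one summand, so it includes no full block of size greater than $s+1$.

\section{Proof of Theorem \ref{maintheo}}\label{mainsection}

We can assume that $r\geq2$. Set $\Delta:=M-\dim S\leq mn$. All the implied constants below are absolute. If $2p+w+\rho=r$, then $M$ is at least $G(p,w+\rho)$ and at least $G(p+\lfloor\rho/2\rfloor,w)$. This gives
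\begin{equation}\label{gaps}
M-G(p,w)\geq w\rho+\binom{\rho+1}{2}\qquad\text{and}\qquad M-G(p,w)\geq\frac{(\rho-1)n}{4}\cdot
\end{equation}
We first find a maximal frame of $S$ with defect $\rho=O(m)$.

\subsection{Case 1: $\K$ is infinite}

Take the frame of Section \ref{sharpsection}. If $w>\rho$, then \eqref{gaps} and Theorem \ref{sharptheo} give
$$\Delta\geq w\rho\geq\binom{\rho+1}{2}\qquad\text{and}\qquad\Delta\geq\frac{(\rho-1)n}{4}-\binom{\rho+1}{2}.$$
Adding these, we get $\rho\leq8m+1$.

If $w\leq\rho$, set $r':=w+\rho$ and apply \eqref{gaps} to $(p,0,r')$. We find
$$\Delta\geq\frac{r'^2-1}{4}\qquad\text{and}\qquad\Delta\geq\frac{(r'-1)n}{4}-\frac{(r'+1)^2}{4}\cdot$$
If $r'\geq2$ then $(r'+1)^2\leq3(r'^2-1)$, so $16\Delta\geq(r'-1)n$. In any case $\rho\leq r'\leq16m+1$.

\subsection{Case 2: $\K$ is finite}

Suppose that $S$ has a frame with defect at most $n/640$. Enlarging a frame lowers its defect, so some maximal frame has defect $\rho\leq n/640$. By Proposition \ref{finitecore} and \eqref{gaps},
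$$mn\geq\frac{(\rho-1)n}{4}-80\rho^2\geq\frac{(\rho-2)n}{8},$$
and so $\rho\leq8m+2$.

Suppose that there is no such frame. Every maximal frame has defect at most $r$, so $n<640r$. By Proposition \ref{smalldefect}, either $r<r_0$ or $c_0r^2<mn<640mr$. In both situations $r=O(m)$, and any maximal frame will do.

\subsection{Conclusion}

In both cases, the residual space $R$ of our frame has dimension at most $80\rho^2$ and upper-rank at most $\rho$. So the numbers $a$ and $b$ of Lemma \ref{corelemma} are at most $80\rho^3$, and $S$ is congruent to $\W_{n,p,w+\epsilon}[\calC,k]$ for a core with rank at most $\rho$ and size at most $160\rho^3$.

It remains to bound $\min(p,w)$. We have $\dim S\leq g(p)+80\rho^2$, with $\rho\leq n$ and $\rho=O(m)$, so $M-g(p)=O(mn)$. If $n\leq4r$, then $n\leq12s$, and convexity gives
$$M-g(p)\geq\frac32\,p(s-p)\geq\frac34\,s\min(p,s-p).$$
If $n>4r$, then $g(j+1)-g(j)\geq n-2r\geq n/2$ for $0\leq j<s$, so $M-g(p)\geq(s-p)n/2$. Either way $\min(p,s-p)=O(m)$. Since $w\leq2(s-p)+1$, Theorem \ref{maintheo} is proved.

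Finally, over a finite field there are finitely many cores with size at most $160(Cm)^3$, and for given $r$ there are $O(m^2)$ admissible triples $(p,w,\rho)$. This gives Corollary \ref{finitecor}.

\end{document}
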